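\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{question*}{Question}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{On the stability of uniform heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which uniform upper bounds on return probabilities, from order $1/t$ down, are preserved by rough isometries of bounded degree graphs. They are exactly those satisfying a slight weakening of Grigor'yan's regularity condition. We also show that an arbitrarily small increase of a Dirichlet form can destroy ultracontractivity, and that a bound $e^{m(t)}$ on the heat kernel rules this out if and only if $\log m$ is integrable.
\end{abstract}

\maketitle

\section{Introduction}

Is the decay of the maximal return probability of random walk a geometric property of the graph? In many cases it is. Bounds of polynomial type are equivalent to Sobolev and Nash inequalities \cite{V85,CKS87}, and so are preserved by rough isometries. Grigor'yan \cite{G94} and Coulhon \cite{C96} extended the equivalence to far more general bounds, under a regularity hypothesis on the bounding function. For Cayley graphs, Pittet and Saloff-Coste \cite{PS00} proved invariance with no such hypothesis, but their argument needs the group. As far as I know, it has remained open whether the hypothesis is needed for general graphs. We will see that it is, and find its exact form. We also settle the small time version of the problem, which asks whether ultracontractivity depends only on the Dirichlet form up to constants. Both answers grow out of an example of Kozma \cite{K07} concerning mixing times of finite graphs.

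We begin with the definitions. Graphs are infinite, connected and of bounded degree, and multiple edges are allowed. The walk crosses each edge at rate $1$, so on a regular graph it is simple random walk in continuous time. Its transition probabilities are $p_t(x,y)$ and its Dirichlet form is $\cE(f)=\sum_{\{x,y\}}(f(x)-f(y))^2$, the sum being over edges. Put
\[
h_G(t):=\sup_x p_t(x,x),\qquad
\Lambda_G(v):=\inf\Big\{\frac{\cE(f)}{\|f\|_2^2}:1\le|\operatorname{supp}f|\le v\Big\}.
\]
The function $\Lambda_G$ is the \emph{spectral profile}, and a lower bound on it is a \emph{Faber--Krahn inequality}. The two functions are tied together by Grigor'yan's inequalities \cite{G94} (see \cite{GMT06} for finite chains),
\begin{gather}
\Lambda_G(v)\ge\frac1t\log\frac1{v\,h_G(t)}\qquad\text{for all }t>0,\ v\ge1,\label{eq:toFK}\\
h_G(2t)\le\frac4v\qquad\text{whenever }v\ge4\text{ and }t\ge\int_4^v\frac{dr}{r\Lambda_G(r)}.\label{eq:fromFK}
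\end{gather}
A map $\Phi:G'\to G$ is a \emph{rough isometry} if for some $R$ its image is $R$-dense and $d(x,y)/R-R\le d(\Phi x,\Phi y)\le Rd(x,y)+R$. If there is such a map, then\footnote{The letters $C$ and $c$ denote positive constants whose value may change between appearances. They may depend on the rate and on the graphs in a statement, but never on $t$, $v$ or the parameters $T,U,K$ used later.}
\begin{equation}
\Lambda_{G'}(v)\ge c\Lambda_G(Cv),\label{eq:rough}
\end{equation}
see \cite{CS95}. The short proofs of (\ref{eq:toFK})--(\ref{eq:rough}) are recalled in section \ref{sec:proofs}.

A \emph{rate} is a non-decreasing function $\gamma$ on $[1,\infty)$ such that $\log\gamma$ is concave and $\gamma(t)\ge t$. We say that $G$ \emph{has decay $\gamma$} if for some $C$,
\[
h_G(Ct)\le C/\gamma(t)\qquad\text{for all }t\ge1.
\]
Concavity costs nothing: $-\log h_G$ is concave, so $\log\gamma$ may always be replaced by its least concave majorant. Some lower bound on $\gamma$ is needed, as every graph has decay $\sqrt t$, and we do not treat functions between $\sqrt t$ and $t$. With a rate we associate
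\[
g(t):=\log\frac{\gamma(2t)}{\gamma(t)},\qquad L(v):=\sup_{t\ge1}\frac1t\log\frac{\gamma(t)}v.
\]
The regularity hypothesis of \cite{G94,C96} asks that $(\log\gamma)'$ drop by at most a constant factor on each interval $[t,2t]$. For a rate this is the same as $g(t)\le Cg(2t)$.

\subsection{}

Our main result says that this hypothesis is very nearly necessary.

\begin{thm}\label{thm:graphs}
For any rate $\gamma$ the following are equivalent.
\begin{enumerate}
\item[(i)] If $G$ has decay $\gamma$, then so does every graph roughly isometric to $G$.
\item[(ii)] A graph $G$ has decay $\gamma$ if and only if $\Lambda_G(v)\ge cL(Cv)$ for some $c,C$ and all $v\ge1$.
\item[(iii)] $g(t)\le C(1+g(2t))$ for some $C$ and all $t\ge1$.
\end{enumerate}
When (iii) fails, (i) fails already for a pair of simple regular graphs whose degree is an absolute constant.
\end{thm}

Thus a uniform bound is geometric only when it is a Faber--Krahn inequality in disguise. For an example, fix $0<\theta<1$ and let $\log\gamma$ be, up to an additive constant, the linear interpolation of $t^\theta$ at the points $2^{n^2}$. Then $\gamma(t)=\exp(t^{\theta+o(1)})$ and (iii) fails at $t=2^{n^2-1}$. In particular, the decay of $h_G$ is not a rough isometry invariant.

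The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow known lines. The new part is (i)$\Rightarrow$(iii), and here Kozma's idea enters. His graph is a union of pieces of relative measure about $2^{-2^l}$. Each contributes the same amount to the integral in (\ref{eq:fromFK}), but a walker feels only the piece in which it starts. So the integral is a sum over scales, while the walk pays only for the largest term. A sharp corner of $\log\gamma$ at time $2T$ forces the same shape on $L$, with about $\log\big(g(T)/(1+g(2T))\big)$ scales, each worth time $T$. We arrange these scales along a ``ramp'' with a wall on one side and a drop on the other. For one choice of weights the walker falls off within a bounded number of scales, as in Kozma's graph. For a comparable choice it is pressed against the wall and must cross them all.

The closest earlier work is that of Hermon \cite{H18}, who disproved a conjecture from \cite{K07} by showing that a bounded perturbation can change the uniform mixing time of a finite graph on $n$ vertices by a factor of $\log\log n$. The device of steering a walk by changing weights is due to Lyons \cite{L87} and Benjamini \cite{B91}, and was applied to mixing in \cite{DP13,H18,HK}. Those constructions use stretched or perturbed trees. One unstable rate could probably be extracted from Hermon's graphs. For a characterization we need a gadget that can be fitted to an arbitrary corner, with estimates correct up to constant factors, and the ramp is designed for this.

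Our graphs contain large expanders, which suggests the following.

\begin{question*}
Which rates are stable within the class of planar graphs?
\end{question*}

\subsection{}

The same problem arises at small times. Let $\cE$ be a symmetric Dirichlet form on a $\sigma$-finite measure space. Its semigroup $P_t$ is \emph{ultracontractive} if $\|P_t\|_{1\to\infty}<\infty$ for all $t>0$. Since Davies and Simon \cite{DS84}, this property has been studied through lower bounds on $\cE$, such as logarithmic Sobolev inequalities with a parameter or Nash inequalities. Ultracontractivity always implies inequalities of this kind, but the known converses break down when the norm is about $\exp\exp(1/t)$; see \cite{DS84,M06,BCS07}. One might hope that a better choice of inequality would close the gap. It cannot.

Let $m$ be a non-increasing function on $(0,1]$ with $m(t)\ge1/t$. Say that $\cE$ \emph{obeys $m$} if $\|P_t\|_{1\to\infty}\le e^{m(t)}$ for all sufficiently small $t$.

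\begin{thm}\label{thm:ultra}
If $\int_0^1\log m(t)\,dt<\infty$ and $\cE$ obeys $m$, then every Dirichlet form $\cE'\ge c\cE$ has an ultracontractive semigroup.

If $\int_0^1\log m(t)\,dt=\infty$, then for every $\epsilon>0$ there are conservative Dirichlet forms on a countable probability space with
\[
\cE\le\cE'\le(1+\epsilon)\cE,
\]
such that $\cE$ obeys $m$, while the semigroup of $\cE'$ has $\|P'_t\|_{1\to\infty}=\infty$ for every $t>0$.
\end{thm}

The first half is essentially contained in \cite{DS84,C96}, and is included to show that the second is sharp. Note that it is the larger form which loses the property. Hence no family of lower bounds on the Dirichlet form is equivalent to ultracontractivity, even if the constants are kept exactly. The forms we construct belong to jump processes, and we do not prove the corresponding statement for diffusions.

\section{Proofs}\label{sec:proofs}

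We first recall the three standard facts. Jensen's inequality for the spectral measure gives, for any symmetric Markov semigroup,
\begin{equation}
\|f\|_2^2\exp\big(-t\cE(f)/\|f\|_2^2\big)\le\langle P_tf,f\rangle\le\|P_t\|_{1\to\infty}\|f\|_1^2.\label{eq:jensen}
\end{equation}
On a graph, $\|P_t\|_{1\to\infty}=h_G(t)$ and $\|f\|_1^2\le|\operatorname{supp}f|\,\|f\|_2^2$, which yields (\ref{eq:toFK}). For (\ref{eq:fromFK}), let $f=p_t(x,\cdot)$ and $I(t)=\|f\|_2^2=p_{2t}(x,x)$. The function $(f-I/4)^+$ has support of size at most $4/I$ and squared norm at least $I/2$. So $I'=-2\cE(f)\le-\Lambda_G(4/I)I$, and we integrate. For (\ref{eq:rough}), given $f\ge0$ on $G'$, the function $x\mapsto\max\{f(y):d(\Phi y,x)\le R\}$ on $G$ has support and energy at most $C$ times those of $f$, and norm at least $c\|f\|_2$.

Next we define the ramp. Fix $\alpha\in(0,2)$, and let $U$ be a positive even integer or $\infty$. The \emph{sites} are the points $z=(a,b)\in\mathbb Z^2$ with
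\[
1\le a<U,\qquad b\le a,\qquad k:=a+b\le U.
\]
We call $k$ the \emph{level}, and a move is \emph{down} if it decreases $k$. The sites with $b\ge1$ form the \emph{wedge} and the others form the \emph{tails}. Vertical neighbours are always joined by an edge, and horizontal neighbours only in the wedge. Let $Q$ be the generator which crosses vertical edges at rate $2$ down and $1$ up, and horizontal edges at rate $2\alpha$ down and $\alpha$ up. It is reversible with respect to $2^{-k}$. There are five types of sites, with the following drifts.
\[
\begin{array}{ll|cc}
& & Qa & Qb\\ \hline
\text{interior} & 1\le b<a,\ k<U & -\alpha & -1\\
\text{top} & 1\le b<a,\ k=U & -2\alpha & -2\\
\text{diagonal} & b=a,\ k<U & \alpha & -2\\
\text{corner} & b=a,\ k=U & 0 & -2\\
\text{tail} & b\le0 & 0 & -1
\end{array}
\]
If $\ell$ is a linear function of $(a,b)$, then $e^{-\delta\ell}Qe^{\delta\ell}$ depends only on the type of the site and equals $\delta Q\ell+O(\delta^2)$.

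Given a positive function $w$ on the sites, we slow the ramp down in one of two ways, obtaining a generator $\cL$ with reversible measure $\pi$.
\begin{itemize}
\item \emph{Time change.} Put $\cL=Q/w$, $\pi(z)=2^{-k}w(z)$ and $\chi=0$.
\item \emph{Pockets.} This requires $w(z)=2^{d+1}-1$ for an integer $d=d(z)\ge0$. Keep the rates of $Q$, and attach to $z=(z,0)$ a path $(z,1),\dots,(z,d)$, crossed at rate $2$ away from $z$ and at rate $1$ towards $z$. Put $\pi(z,i)=2^{i-k}$ and $\chi(z,i)=\sum_{j=1}^i(2^{d-j+1}-1)$. Then $0\le\chi\le w$, and $\cL\chi$ equals $w-1$ at $z$ and $-1$ at the other points of the pocket.
\end{itemize}
We say that $z$ and the points of its pocket lie \emph{over} $z$, and we extend functions on sites to be constant on pockets. In both cases the states over $z$ have total measure $2^{-k}w(z)$, the sites are visited in the order given by the jump chain of $Q$, and
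\begin{equation}
Qf(z)\le\varphi(z)\quad\Longrightarrow\quad\cL\Big(f-\frac{\varphi\chi}w\Big)\le\frac\varphi w\quad\text{over }z.\label{eq:correct}
\end{equation}
Let $X$ be the minimal chain generated by $\cL$, and $q_t(x,y)=\mathbb P_x(X_t=y)/\pi(y)$.

\begin{lem}\label{lem:fall}
Let $\alpha<1$. There is a $\beta=\beta(\alpha)\in(0,\frac12]$ such that for every slowed ramp, every state $x$ and every $t>0$,
\[
q_{2t}(x,x)\le\frac2t\,e^{E},\qquad E:=\sup_z\Big(2a-\frac{\beta t}{w(z)}\Big).
\]
\end{lem}

\begin{proof}
We use a test function whose exponent changes with time, as in Gross's proof of hypercontractivity. For $\sigma\in[0,1]$ let
\[
f_\sigma(a,b)=2^{\sigma k}e^{(2\sigma-1)\delta(a-b)},
\]
where $0<\delta\le\frac13$ is small. We claim that $Qf_\sigma\le-2\beta f_\sigma$ for all $\sigma$, with some $\beta(\alpha)\in(0,\frac12]$.

The ratio $Qf_\sigma/f_\sigma$ depends only on the type of the site and is convex in $\sigma$, so it suffices to show that it is negative for $\sigma=0,1$. For $\sigma=0$ this holds because $Q(a-b)>0$ at every site. For a function $u^av^b$ the ratio equals $\alpha\phi(u)+\phi(v)$ at interior sites and $\phi(v)$ in the tails, where $\phi(u)=u+2/u-3$. Passing from $f_0$ to $f_1$ replaces $u,v$ by $2/u,2/v$, which leaves these values unchanged. At the other three types, the ratio for $\sigma=1$ is negative already when $\delta=0$: it is $\alpha-1$ on the diagonal, and at level $U$ all moves go down. This proves the claim.

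Put $F_\sigma=f_\sigma(1+2\beta\chi/w)$, so that $f_\sigma\le F_\sigma\le2f_\sigma$. By (\ref{eq:correct}), $\cL F_\sigma\le-\beta F_\sigma/w$. Since $b\le a$ and $2\delta\le\log2$,
\[
\partial_\sigma\log F_\sigma=a(\log2+2\delta)+b(\log2-2\delta)\le2a.
\]
We may assume $E<\infty$. Then $e^{-Es/t}F_{s/t}(X_s)$, $0\le s\le t$, is a non-negative supermartingale, and so $\mathbb E_xF_1(X_t)\le e^EF_0(x)$. As $F_1$ is positive and superharmonic, the chain started at $y$ hits $x$ with probability at most $F_1(y)/F_1(x)$. If $x$ lies over a site of level $k$, we conclude that
\[
\mathbb P_x(X\text{ visits }x\text{ at some time }\ge t)\le e^E\frac{F_0(x)}{F_1(x)}\le e^E2^{-k}.
\]
Now $\int_0^\infty q_s(x,x)\,ds$ is the effective resistance from $x$ to infinity. The path which leaves the pocket and then goes vertically down has resistance at most $2^k+2^k$. Hence $\int_t^\infty q_s(x,x)\,ds\le2e^E$. The lemma follows because $q_s(x,x)$ is non-increasing in $s$.
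\end{proof}

\begin{lem}\label{lem:slide}
Let $1<\alpha<2$. There is a $K_0=K_0(\alpha)$ with the following property. Suppose that on the wedge $w=w_a$ depends only on $a$, with $w_*:=\sup w_a<\infty$. Let $K_0\le K<n\le U/2$ be integers such that
\[
S:=\sum_{K<a\le n}w_a\ge32w_*.
\]
Let $A$ be the set of states over the sites of the wedge of level greater than $K$. Then $\pi(A)\le(K+2)2^{-K}w_*$, and the chain started at $(n,n)$ stays in $A$ up to time $S/32$ with probability at least $\frac12$.
\end{lem}

\begin{proof}
The wedge has at most $k$ sites of level $k$, which gives the bound on $\pi(A)$. On the wedge $Qk\le\alpha-2<0$, so the chain leaves $A$ after finitely many steps. It does so either by entering a tail or by reaching level $K$.

Fix $\rho\in(1,\alpha)$. At interior and top sites $Q(a-\rho b)<0$, so there $F=e^{\zeta(a-\rho b)}$ satisfies $QF\le0$ if $\zeta>0$ is small. When $a=b$ we have $F=e^{-\eta k}$ with $\eta=\zeta(\rho-1)/2$, and $QF\le Ce^{-\eta k}$. By convexity, $Qe^{-\eta k}\ge\eta(2-\alpha)e^{-\eta k}$ on the whole wedge. Hence, for a large $M=M(\alpha)$, the function
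\[
\Psi=F+M(e^{-\eta K}-e^{-\eta k})
\]
satisfies $Q\Psi\le0$ on the wedge. It is non-negative for $k\ge K$, and at least $1$ if in addition $b=0$. So the probability of leaving $A$ into a tail is at most $\Psi(n,n)\le(M+1)e^{-\eta K}$. This is at most $\frac14$ when $K_0$ is large.

Next let $f(a,b)=\sum_{a<i\le n}w_i$. On the wedge $Qf\le2\alpha w_a\le4w_a$, so (\ref{eq:correct}) gives $\cL(f-4\chi)\le4$ on $A$. Now $f\ge0$ vanishes at the starting point, $f\ge S$ at level $K$, and $\chi\le w_*$ on $A$. By optional stopping, the probability of leaving $A$ through level $K$ by time $s$ is at most $(4s+4w_*)/S$. For $s=S/32$ this is at most $\frac14$.
\end{proof}

We need one more observation. Call a partition of a graph into finite cells \emph{equitable} if the number of edges from a vertex to any other cell depends only on the two cells. The cell of the walker is then a Markov chain. The functions constant on cells form an invariant subspace of the Laplacian, and so does the orthogonal complement. If every cell spans a graph with spectral gap at least $c$, then $\cE(f)\ge c\|f\|_2^2$ on this complement. Hence, for $x$ in the cell $V$,
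\begin{equation}
0\le p_t(x,x)-\frac{\mathbb P_x(\text{the walker is in }V\text{ at time }t)}{|V|}\le e^{-ct}.\label{eq:lump}
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:graphs}]
Write $m=\log\gamma$. By concavity $m(t)\le Ct$, so an error term $e^{-ct}$ never affects whether a graph has decay $\gamma$. The implication (ii)$\Rightarrow$(i) is (\ref{eq:rough}).

Assume (iii). The ``only if'' part of (ii) is (\ref{eq:toFK}). By (\ref{eq:fromFK}), the ``if'' part will follow from
\[
\int_0^{m(t)-1}\frac{dy}{L(e^y)}\le Ct.
\]
For $y\le m(2^j)-1$, taking $t=2^{j+1}$ in the definition of $L$ gives $L(e^y)\ge(1+g(2^j))/2^{j+1}$. The interval $[m(2^{j-1})-1,m(2^j)-1]$ has length $g(2^{j-1})\le C(1+g(2^j))$, so it contributes at most $C2^j$. Summing over $j\le\lceil\log_2t\rceil$ proves (ii).

From now on assume that (iii) fails. The function $g(t)/t$ is non-increasing, and a positive limit would imply (iii). So $g(t)=o(t)$ and $m(t)=o(t)$. Choose $T_n\to\infty$ with $g(T_n)/(1+g(2T_n))\to\infty$. We build one piece for each large $n$, and drop the index for the moment. Put
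\[
U=2\lfloor g(T)/4\rfloor,\qquad K=\big\lceil g(2T)+\sqrt U\,\big\rceil,
\]
and let $N$ be the power of $2$ with $\gamma(2T)/T\le N<2\gamma(2T)/T$. Then $K\to\infty$, $K/U\to0$ and $2U\le T$. Slow the ramp with pockets, taking $w=1$ in the tails, and in the wedge taking $w_a$ to be the largest number of the form $2^{d+1}-1$ not exceeding $T/(a+K)$. Thus
\begin{equation}
w\le\frac T{a+K}\ \text{ everywhere},\qquad w_a\ge\frac T{3(a+K)}\ \text{ on the wedge}.\label{eq:w}
\end{equation}

\emph{The pieces.} Replace each state $x$ by a cell of $N\pi(x)$ vertices. This number is a positive integer, since $N2^{-U}\ge e^{g(T)}2^{-U}\gamma(T)/T\ge1$. Inside each cell put a bounded degree expander. The cells of two adjacent states have sizes in ratio $1:2$. Split the larger cell into pairs, and join each vertex of the smaller cell to a pair of its own. Give these edges multiplicity $2\alpha$ if they come from a horizontal edge, and multiplicity $2$ otherwise. Let $G_n$ be the graph obtained with $\alpha=\frac12$, and $G_n'$ the one obtained with $\alpha=\frac32$. Their degrees are bounded by an absolute constant, and they have the same path metric. The cells form an equitable partition, and the cell of the walker is the slowed ramp run at double speed.

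We first bound $h_{G_n}$ at early times. The vertices over a single site of the wedge span a graph with spectral gap at least $c$. Indeed, its cells are expanders and form an equitable partition, and the quotient is a biased walk on a path. By (\ref{eq:w}), the number of these vertices is at least
\[
N2^{-U}\frac T{6U}\ge\gamma(T)\frac{e^{2U}2^{-U}}{6U}\ge\gamma(T).
\]
The vertices over the tails are spanned by a forest of infinite binary trees, on which $\|f\|_2^2\le C\cE(f)$. Together these give
\[
\|f\|_2^2\le C\cE(f)+\|f\|_1^2/\gamma(T).
\]
So $I(s)=p_{2s}(x,x)$ satisfies $I'\le-c(I-1/\gamma(T))$, and
\begin{equation}
h_{G_n}(s)\le\frac1{\gamma(T)}+e^{-cs}\qquad\text{for all }s.\label{eq:early}
\end{equation}
For late times use lemma \ref{lem:fall}, with $\beta=\beta(\frac12)$. If $s\ge2T/\beta$, then (\ref{eq:w}) gives $E\le-\beta sK/T$. By (\ref{eq:lump}),
\begin{equation}
h_{G_n}(s)\le\frac2{Ns}e^{-\beta sK/T}+e^{-cs}\le\frac1{\gamma(2T)}e^{-\beta sK/T}+e^{-cs}.\label{eq:late}
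\end{equation}
Concavity gives $m(t)\le m(2T)+tg(2T)/2T\le m(2T)+tK/T$ for all $t\ge1$. Take $s=C_1t$ with a large $C_1\ge2/\beta$, and use (\ref{eq:early}) for $t\le T$ and (\ref{eq:late}) for $t\ge T$. We obtain
\begin{equation}
h_{G_n}(C_1t)\le2/\gamma(t)\qquad\text{for all }t\ge1,\label{eq:piece}
\end{equation}
with $C_1$ independent of $n$.

\emph{Joining the pieces.} Let $B_n$ be the finite set of vertices of $G_n$ lying over the wedge. By (\ref{eq:late}) and (\ref{eq:toFK}), the bottom $\lambda_n$ of the spectrum of $G_n$ is positive. Fix $C_0$ such that, on graphs with our degree bound plus one, the walk makes more than $C_0s$ steps by time $s$ with probability at most $e^{-s}$. Since $m(s)=o(s)$, we can choose $R_n\ge2C_0$ so large that $\lambda_ns\ge m(s)$ for all $s\ge R_n/2C_0$. In each piece pick two vertices at distance more than $R_n$ from $B_n$. Use them to string the pieces in a row, with one new edge between consecutive pieces. This gives connected graphs $G$ and $G'$, from the $G_n$ and the $G_n'$ respectively, with the same path metric.

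Let $x\in G$ and $s\ge1$, and let $D$ be the ball of radius $C_0s$ around $x$. Up to an error $e^{-s}$, we may replace $p_s(x,x)$ by the return probability of the walk killed on leaving $D$. Suppose first that $D$ meets some $B_n$ with $R_n>2C_0s$. Then $D$ contains no endpoint of a new edge, so the killed return probability is at most $h_{G_n}(s)$. Otherwise, every $B_n$ that meets $D$ has $\lambda_n\ge m(s)/s$, and in all other pieces $D$ lies over the tails. New edges only increase $\cE$, so the Dirichlet eigenvalue of $D$ is at least $\min(c,m(s)/s)$. In both cases
\[
p_s(x,x)\le\sup_nh_{G_n}(s)+\frac1{\gamma(s)}+2e^{-cs}.
\]
By (\ref{eq:piece}), $G$ has decay $\gamma$.

Now apply lemma \ref{lem:slide} to the $n$-th piece of $G'$, starting from the corner $(U/2,U/2)$. By (\ref{eq:w}), $w_*\le T/K$ and $S\ge cT\log(U/K)$, so the hypotheses hold for large $n$. The set $A$ corresponds to at most $3NT2^{-K}\le6\gamma(2T)2^{-K}$ vertices, none of them on a new edge. A walker started at a vertex $x$ of the corner cell is among them at time $S/64$ with probability at least $\frac12$. By Cauchy--Schwarz,
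\begin{equation}
h_{G'}(S/32)\ge\sum_yp_{S/64}(x,y)^2\ge\frac{2^K}{24\,\gamma(2T)}.\label{eq:slow}
\end{equation}
If $G'$ had decay $\gamma$, then $h_{G'}(2CT)\le C/\gamma(2T)$ would hold for a fixed $C$. This contradicts (\ref{eq:slow}), because $h_{G'}$ is non-increasing, $S/T\to\infty$ and $K\to\infty$. So (i) fails.

It remains to make the graphs simple and regular. Let $d_0$ bound the degrees of $G$ and $G'$. Replace each vertex $x$ by a block of $2d_0+4$ vertices carrying a connected regular graph of degree $d_0+2-\deg x$. Replace each edge of multiplicity $r\le3$ by a simple $r$-regular bipartite graph between the two blocks. The new graphs are simple, $(d_0+2)$-regular and roughly isometric to the old ones. The blocks form an equitable partition, so by (\ref{eq:lump}) the first graph has decay $\gamma$ and the second does not.
\end{proof}

The proof also identifies the largest possible delay. Since $\log(1/h_G(t))\le Ct$, inequalities (\ref{eq:toFK})--(\ref{eq:rough}) give $h_{G'}(Ct\log t)\le Ch_G(t)$ for $t\ge2$, for any roughly isometric pair. Now let $\log\gamma$ be, up to an additive constant, the linear interpolation of $\sqrt t$ at the points $2T_n=2^{2^n}$. Then $U$ is of order $T^{1/2}$ and $K$ of order $T^{1/4}$, so $S\ge cT\log T$. By (\ref{eq:slow}), the factor $\log t$ cannot be replaced by $o(\log t)$.

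\begin{proof}[Proof of theorem \ref{thm:ultra}]
Suppose first that the integral converges, that $\|P_t\|_{1\to\infty}\le e^{m(t)}$ for $t\le t_0$, and that $\cE'\ge c\cE$. Let $f\in L^1\cap L^2$ with $\|f\|_1\le1$, and put $y(s)=\log\|P_s'f\|_2^2$. Applying (\ref{eq:jensen}) to $P_s'f$ gives
\[
y'\le-2c\,\frac{y-m(t)}t\qquad\text{for all }t\le t_0.
\]
For $y>2m(t_0)$ let $t$ decrease to $\theta(y):=\inf\{t:m(t)\le y/2\}$, to get $y'\le-cy/\theta(y)$. By Fubini, $\int^\infty\theta(y)\,dy/y<\infty$. Hence $y(s)$ is bounded by a function of $s$ alone. So $P_s'$ maps $L^1$ to $L^2$ boundedly, and $P_{2s}'$ maps $L^1$ to $L^\infty$ boundedly.

Suppose now that the integral diverges. Choose $\alpha<1<\alpha'<2$ with $\alpha'\le(1+\epsilon)\alpha$, and let $\beta=\beta(\alpha)$. Take the ramp with $U=\infty$, time changed by
\[
w(a,b)=w_a=\frac{\beta\tau(a)}{4a},\qquad\tau(a):=\sup\{t\in(0,1]:m(t)\ge4a\}.
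\]
Then $w_*\le1$, and
\begin{equation}
\sum_aw_a=\frac\beta4\int_0^1\sum_{a\le m(t)/4}\frac1a\,dt=\infty.\label{eq:diverge}
\end{equation}
Replace all the tails by a single state $o$ with $\pi(o)=1$, keeping the conductances of the edges that leave the wedge. The total measure and the total conductance are now finite. So the jump chain is recurrent and the process is conservative. Let $\cE$ and $\cE'$ be the Dirichlet forms for $\alpha$ and $\alpha'$, obtained by closing the finitely supported functions. They live on the same measure space, and $\cE\le\cE'\le(1+\epsilon)\cE$. Normalizing $\pi$ only multiplies the heat kernels by a constant, so we ignore it.

Let $t\le\frac12$. For each $a$, either $2a\le m(2t)/2$, or $\tau(a)\le2t$ and hence $\beta t/w_a\ge2a$. Therefore $E\le m(2t)/2$ in lemma \ref{lem:fall}. Paths which avoid $o$ are paths of the time changed ramp. By reversibility, the heat kernel started from $o$ is at most $1/\pi(o)=1$ at all times. Splitting at the first visit to $o$, we get
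\[
\|P_{2t}\|_{1\to\infty}\le\frac2t\,e^{m(2t)/2}+1.
\]
Since $m(t)\ge1/t$, this shows that $\cE$ obeys $m$.

Finally, fix $t>0$ and $K\ge K_0(\alpha')$. By (\ref{eq:diverge}) there is an $n$ for which the sum $S$ of lemma \ref{lem:slide} is at least $32\max(1,t)$. The chain of $\cE'$ started at $(n,n)$ is then in $A$ at time $t/2$ with probability at least $\frac12$. By Cauchy--Schwarz,
\[
\|P_t'\|_{1\to\infty}\ge\frac1{4\pi(A)}\ge\frac{2^K}{4(K+2)}.
\]
As $K$ is arbitrary, the norm is infinite.
\end{proof}

\end{document}
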